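# A short proof of Thapper's linear relations for fully packed loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thapper conjectured, and Nadeau proved, linear relations between the numbers of fully packed loop configurations with given link patterns on grids of consecutive sizes. We derive them from two elementary identities. The square has the same configurations as a triangle with trivial sides, and peeling one layer from that triangle adds a horizontal strip. Peeling also proves polynomiality in the number of nested arches. Thapper's strip identity, which the earlier proof relies on, is not needed. We prove it separately with one involution on a trapezoid.

## 1. Introduction

### Definitions

Words are over $\{0,1\}$. For words of equal length with equally many 1s, write:

- $u\le w$ if each prefix of $u$ has at most as many 1s as the corresponding prefix of $w$;
- $u\to u'$ if $u'$ arises from $u$ by moving each 1 zero or one place to the left.

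Let $u^*$ be $u$ reversed, with 0 and 1 exchanged. On Young diagrams these three notions are inclusion, addition of a horizontal strip, and conjugation.

For $n\ge1$, let $\mathcal D_n$ be the set of Dyck words of length $2n$, where 0 opens a bracket and 1 closes one. Put $\mathbf 0=0^n1^n$. If $u\le w\in\mathcal D_n$, then $u\in\mathcal D_n$.

A *domain* is a finite induced subgraph of $\mathbb Z^2$ with an ordered list of *legs*, that is, half-edges attached to vertices. A *configuration* is a set of edges such that every vertex has degree two, counting legs. Its paths pair up the legs, and closed loops are allowed. It has *pattern* $w$ if the legs are paired like the brackets of the Dyck word $w$. Once a pattern is prescribed, each leg is an *opener* or a *closer*. The parity of a vertex $(x,y)$ is that of $x+y$, and its *height* is $y$.

**The square.** Take an $N\times N$ square of vertices. Its legs are every other one of its $4N$ external edges, listed counterclockwise. For $\pi\in\mathcal D_n$, $m\ge0$ and $N=n+m$, let $A_\pi(m)$ count the configurations with pattern $0^m\pi1^m$. By Wieland's theorem [10], reproved in Section 6, any external edge may serve as the first leg.

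**The triangle.** Let $u,v,w$ each have $p$ zeros and $q$ ones, and put $L=p+q$. Give
$$T_L=\{(x,y):0\le y\le x\le 2L-2-y\}$$
the following legs, for $1\le i\le L$:

- a left leg at $(i-1,i-1)$ if $u_i=1$;
- a bottom leg at $(2i-2,0)$;
- a right leg at $(L-2+i,L-i)$ if $v_i=0$.

List the left legs downwards, then the bottom legs rightwards, then the right legs upwards. Let $t^w_{u,v}$ count the configurations with pattern $0^qw1^p$. Reflection gives $t^w_{u,v}=t^{w^*}_{v^*,u^*}$. For Dyck words these are the numbers of [8], as we check after Lemma 1.

Define matrices indexed by $\mathcal D_n$ by
$$\mathbf t_{\sigma\pi}=t^\pi_{\sigma,\mathbf 0},\qquad \mathbf b_{\sigma\sigma'}=\begin{cases}1&\text{if }\sigma\to\sigma',\\0&\text{otherwise.}\end{cases}$$

### The theorems

**Theorem A (linear relations).** *The matrix $\mathbf t$ is unitriangular, so $\mathbf c=\mathbf t^{-1}\mathbf b\mathbf t$ is an integer matrix. For all $\pi\in\mathcal D_n$ and all $m\ge0$,*
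$$A_\pi(m)=(\mathbf b^{\,m-n+1}\mathbf t)_{\mathbf 0\pi}.\tag{1}$$
*This is a polynomial in $m$, and as polynomials*
$$A_\pi(m)=\sum_{\alpha\in\mathcal D_n}\mathbf c_{\alpha\pi}A_\alpha(m-1).\tag{2}$$

**Theorem B (strip identity).** *For all $u,v,w$ as above,*
$$\sum_{u':\,u\to u'}t^w_{u',v}=\sum_{v':\,v^*\to v'^*}t^w_{u,v'}.$$
*If $w$ is a Dyck word, only Dyck words $u',v'$ contribute.*

### Previous proofs

Relation (2) and the Dyck case of Theorem B were conjectured by Thapper [9] and proved by Nadeau [8, Theorems 3.7 and 3.1]. His proof of Theorem A has five ingredients.

1. For $m\ge3n-1$, de Gier's fixed-edge lemma [5] cuts the square into a triangle and two pentagons. This is due to Caselli, Krattenthaler, Lass and Nadeau [4], and to Thapper [9].
2. Fillings of the pentagons are put in bijection with semistandard tableaux [4].
3. Theorem B transfers the contribution of one pentagon to the other side of the triangle.
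4. The matrix $\mathbf t$ is unitriangular [4, 8].
5. A separate argument [4, §5] extends polynomiality to small $m$.

Aigner [1] proved a more general polynomiality theorem using wheel polynomials and the Razumov–Stroganov correspondence [3].

Nadeau proves Theorem B by embedding the triangle in a large square and following both tableaux under gyration. The simplest earlier proof I know is that of Beil, Fischer and Nadeau [2], which covers arbitrary words. They define left and right gyrations on triangles, check that the images are admissible, determine the effect on the opposite boundary, and show that the two maps are inverse.

### What is new

The theorems are known, and the contribution is the proof. Ingredients 1–3 are replaced by the two identities
$$t^{0w}_{0u,0v}=\sum_{u\to u'}t^w_{u',v},\qquad A_\pi(n-1+k)=t^{0^k\pi}_{0^k\mathbf 0,\,0^k\mathbf 0}\quad(k\ge0).$$
Their proofs use no pentagons or tableaux, and do not use Theorem B. Ingredient 5 is replaced by peeling another domain with the same lemma. Gyration enters Theorem A only to make $A_\pi(m)$ well defined.

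For Theorem B, our bijection is in substance that of [2]. The simplification is to place both sides on one graph, where their boundary conditions differ by $d\mapsto2-d$ on degrees. This removes the boundary analysis and the need for a second map.

Several ideas are borrowed. Lemma 1 is an elementary relative of de Gier's lemma, and frozen corners appear in [6]. A footnote in [8, §3.2] suggests obtaining (1) by letting a side of the square truncate the triangle. Changing the placement of the pattern to reach small $m$ goes back to [4, §5]. The count in Lemma 5(a) is Nadeau's. Lemma 7 is Wieland's gyration, in a general form like that of [3]. Everything we use is proved below.

## 2. Staircases

Suppose the path from a leg is known to begin with certain edges. We may then *move* the leg along them, deleting the vertices it leaves and keeping its place in the list. A completely known path may be deleted together with its two legs. Both operations are reversible. Two openers are never joined, so they cannot move to the same vertex. The same holds for two closers.

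**Lemma 1 (staircase).** *Let $a_0,b_0,a_1,b_1,\dots,a_k,b_k$ be a path in a domain, where the $a_i$ have no neighbours other than their neighbours along this path. Suppose that $a_0$ has one leg, that every other $a_i$ has at most one, and that these legs are all openers or all closers. Then a configuration with the prescribed pattern contains every edge $a_ib_i$, and contains $b_{i-1}a_i$ exactly when $a_i$ has no leg.*

*Proof.* We show by induction that a path from one of these legs runs along the staircase through $a_ib_i$. This is clear for $i=0$. Let $i>0$. If $a_i$ has no leg, it uses both its edges. If it has a leg, the edge $b_{i-1}a_i$ would join two of these legs, so $a_i$ uses $a_ib_i$ instead. ∎

Thus the legs move, in order, to the vertices $b_{i-1}$ for which $a_i$ has a leg ($i\ge1$), and to $b_k$.

In [8], the horizontal edges at the side vertices of the triangle are prescribed, and $u,v$ record the vertical edges below those vertices. For Dyck words, Lemma 1 applied to each side below the apex forces exactly these edges. So the two definitions agree.

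A *wing* is a part of a domain which, up to a symmetry of the lattice, has the following form. Its vertex set is $\{0\le y\le x<k\}$, its legs are one at each of $(0,0),(2,0),\dots$, and its only outside neighbours are $(k,0),\dots,(k,k-1)$.

**Lemma 2.** *A wing may be deleted if its legs are moved, in order, to $(k,k-1),(k,k-3),\dots$.*

*Proof.* Lemma 1 forces the whole staircase $(0,0),(1,0),(1,1),\dots,(k,k-1)$. Move the first leg along it. What remains of the wing is empty or is a wing with $k-2$ columns. Repeat. ∎

## 3. The two identities

The *extended triangle* is obtained from $T_L$ as follows. For each $i$ with $u_i=1$, add the vertex $(i-2,i-1)$ and attach the corresponding left leg there instead. This leg must move right to $(i-1,i-1)$ or, if $i>1$, down to $(i-2,i-2)$. Different left legs must reach different vertices. Their new positions form a word $u'$ with $u\to u'$, and $u'$ determines the moves because order is preserved. Hence
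$$\text{the extended triangle has }\sum_{u\to u'}t^w_{u',v}\text{ configurations with pattern }0^qw1^p.\tag{3}$$

**Proposition 3 (peeling).** $\displaystyle t^{0w}_{0u,0v}=\sum_{u\to u'}t^w_{u',v}$.

*Proof.* In $T_{L+1}$, apply Lemma 1 to $a_i=(i,i)$ and $b_i=(i+1,i)$ for $0\le i<L$. The legs involved are left legs and the first bottom leg, so they are all openers. The apex $(L,L)$ carries the last leg, and is joined to its only neighbour $b_{L-1}$ exactly when $u_L=0$.

This determines the path from the first leg to the last, which we delete. The other $q$ legs on the staircase move to the vertices $b_{i-1}$ with $u_i=1$. What remains is the extended triangle translated by $(2,0)$, with pattern $0^qw1^p$. Apply (3). ∎

**Proposition 4 (square and triangle).** *For $\pi\in\mathcal D_n$ and $k\ge0$,*
$$A_\pi(n-1+k)=t^{0^k\pi}_{0^k\mathbf 0,\,0^k\mathbf 0}.$$

*Proof.* Put $w=0^k\pi$, $p=n+k$, $q=n$ and $N=p+q-1$. The triangle is $T_{N+1}$, with left legs at heights $p,\dots,N$ and right legs at heights $q,\dots,N$.

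Place the square at $G=[p,2N-q]\times[0,N-1]$. Give it vertical legs at the even vertices of its top and bottom rows, and horizontal legs at the odd vertices of its first and last columns. These legs alternate around the boundary. List them counterclockwise, starting from the unused external edge above $(N,N-1)$. The required pattern is $0^{q-1}w1^{p-1}$.

We reduce both domains to $H=G\cap T_{N+1}$. The picture shows $p=4$, $q=3$, with the apex marked `a`, the wings `w` and the corners `c`.

```
            a
        c H H H c c
        H H H H H c
      w H H H H H H
    w w H H H H H H w
  w w w H H H H H H w w
w w w w H H H H H H w w w
```

*The triangle.* Delete the apex, which carries the first and last legs. The pattern becomes $0^{q-1}w1^{p-1}$. The parts $x<p$ and $x>2N-q$ are wings. Lemma 2 moves their legs to the odd vertices $(p,y)$ with $y<p$ and $(2N-q,y)$ with $y<q$. These are exactly the horizontal legs of $G$ in those ranges.

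*The square.* For $1\le j\le q-1$, let $C_j$ be the diagonal $y-x=q-1-j$ of $G$. It has $j$ vertices and exactly one leg, at one of its ends. These are the first $q-1$ legs, so they are openers.

Suppose that $j<q-1$, that $C_1,\dots,C_{j-1}$ have been deleted, and that each vertex of $C_j$ has one leg. This holds for $j=1$. These $j$ legs must move to distinct vertices of $C_{j+1}$, avoiding the end that already has a leg. There is exactly one way to do so, and it preserves their order. By induction we end with one leg at each of $(p,p),\dots,(N-1,N-1)$. These are the remaining left legs of the triangle. Symmetrically, the last $p-1$ legs of $G$ move to the remaining right legs of the triangle.

Both domains have become $H$, with the same ordered legs and the same pattern. ∎

## 4. Triangularity

**Lemma 5.** *(a) If $t^w_{u,v}\ne0$, then $u\le w$. (b) If $\pi\in\mathcal D_n$, then $t^\pi_{\pi,\mathbf 0}=1$.*

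*Proof.* Orient each path from its opener to its closer, and each loop arbitrarily. Let $E_i$ and $O_i$ be the lines $x+y=2i-2$ and $x+y=2i-1$ of $T_L$. Each has one vertex at every height $0,\dots,i-1$.

(a) All legs are at even vertices, and $u_i+1-w_i$ of those on $E_i$ are incoming. So the number of edges directed into vertices of $E_1\cup\dots\cup E_j$ is
$$\binom j2+\sum_{i\le j}(w_i-u_i).$$
They include the $\binom j2$ edges leaving $O_1\cup\dots\cup O_{j-1}$. Hence the sum is nonnegative for every $j$, which says $u\le w$.

(b) When $u=w=\pi$, the same count shows that no edge is directed from $O_i$ to $E_i$. The edges leaving $O_i$ therefore match it with the vertices of $E_{i+1}$ that have no incoming leg. That leg is at the bottom of $E_{i+1}$ if $\pi_{i+1}=0$, and at the top if $\pi_{i+1}=1$. So these edges all go up in the first case, and all go right in the second.

Put $h_i=\pi_1+\dots+\pi_i<i$. We show by induction that the configuration is forced up to $E_i$, and that the paths continuing beyond $E_i$ do so from exactly the heights $h_i,\dots,i-1$. This is clear for $i=1$.

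Assume it for some $i<2n$. The highest continuing path cannot step up, so they all step right. The vertices of $O_i$ below height $h_i$ must then use both their edges to $E_{i+1}$. These edges form a zigzag from the bottom leg of $E_{i+1}$ to its vertex at height $h_i$.

- If $\pi_{i+1}=0$, the continuing paths step up. A new path climbs the zigzag and becomes the lowest.
- If $\pi_{i+1}=1$, the continuing paths step right. The lowest descends the zigzag and exits, and a new path enters at the top by a left leg.

This completes the induction. For $i=2n$ the continuing heights are $n,\dots,2n-1$, which are those of the right legs. So these rules produce exactly one configuration. Each bottom closer is joined to the most recent unmatched bottom opener, so its pattern is $0^n\pi1^n$. ∎

## 5. Polynomiality and the proof of Theorem A

Sections 3 and 4 suffice for (1) when $m\ge n-1$. The following result of [4] supplies the smaller values.

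**Proposition 6.** *The function $A_\pi(m)$ agrees with a polynomial for all $m\ge0$.*

*Proof.* For $N=n+m$, let
$$Q_N=\{x,y\ge0:\ x+y\le2N-2\}\cup\{x>y\ge0:\ x+y=2N-1\},$$
with legs, in order, at
$$(0,2N-2),\dots,(0,2),(0,0),(1,0),(3,0),\dots,(2N-1,0).$$
The parts $x\ge N$ and $y\ge N$ are wings. Deleting them leaves the square $[0,N-1]^2$ with alternating legs. So $Q_N$ has $A_\pi(m)$ configurations with pattern $0^m\pi1^m$.

For $0\le i<N$, call $(N-1-i,N-1+i)$ *rim vertex* $2i$, and call $(N+i,N-1-i)$ *rim vertex* $2i+1$. A *state* is a finite set $S$ of nonnegative integers with equally many even and odd elements, say $d$ of each.

Given $S$, add a leg at rim vertex $j$ for each $j\in S$. List the even ones in increasing order before the old legs, and the odd ones in decreasing order after them. Let $f_m(S)$ count the configurations with pattern $0^{d+m}\pi1^{d+m}$. If a required rim vertex does not exist, put $f_m(S)=0$.

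Then $f_m(\varnothing)=A_\pi(m)$. Also, $f_m(S)=0$ whenever $S$ has an element $\ge2N-2$, because rim vertices $2N-2$ and $2N-1$ already carry an opener and a closer respectively.

A *transition* from $S$ increases each element by 0 or 2. If $0\notin S$, it may also adjoin two new elements, namely 1 and one of $0,2$. All resulting elements must be distinct. We claim that
$$f_{m+1}(S)=\sum_{\text{transitions }S\rightsquigarrow S'}f_m(S').\tag{4}$$

If $S$ has an element $\ge2N$, both sides vanish. Otherwise apply Lemma 1 to the two staircases that make up $Q_{N+1}\setminus Q_N$:
$$(0,2N),(0,2N-1),(1,2N-1),\dots,z'=(N-1,N),$$
$$(2N+1,0),(2N,0),(2N,1),\dots,z=(N,N).$$
Their vertices $a_i$ are the rim vertices $2N,2N-2,\dots,2$ and $2N+1,2N-1,\dots,1$ of $Q_{N+1}$. The legs there are openers on the first staircase and closers on the second. Rim vertex 0 of $Q_{N+1}$ is $z$.

These legs move to $z'$, to $z$, and to the vertex preceding rim vertex $j$ for each nonzero $j\in S$. From the vertex preceding rim vertex $j$, a leg must move to rim vertex $j$ or $j+2$ of $Q_N$. It remains to treat $z$ and $z'$.

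- If $0\in S$, then $z$ now carries the first and last legs, and we delete it. The leg at $z'$ moves to rim vertex 0 or 2 of $Q_N$.
- If $0\notin S$, the first and last legs are at $z'$ and $z$. Either the edge $z'z$ joins them, and we delete this path, or they move into $Q_N$. In the latter case the first goes to rim vertex 0 or 2, and the last to rim vertex 1.

These choices are exactly the transitions. They preserve the order of the legs and leave the pattern that defines $f_m(S')$. This proves (4).

A transition never lowers the largest element. By (4) and induction on $m$, every $f_m$ therefore vanishes on states not contained in $\{0,\dots,2n-3\}$. Every transition other than the identity raises the sum of the elements. So on the finitely many remaining states, (4) reads $f_{m+1}=(I+K)f_m$, with $K$ nilpotent and independent of $m$. Thus
$$A_\pi(m)=\sum_j\binom mj(K^jf_0)(\varnothing),$$
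a finite sum of polynomials in $m$. ∎

**Proof of Theorem A.** By Lemma 5, $\mathbf t$ is unitriangular in any linear order extending $\le$.

Let $\sigma,\pi\in\mathcal D_n$, and apply Proposition 3 with $(u,v,w)=(0^k\sigma,0^k\mathbf 0,0^k\pi)$. By Lemma 5(a), only words $u'=0^k\sigma'$ with $\sigma'\in\mathcal D_n$ contribute. Induction on $k$ gives
$$t^{0^k\pi}_{0^k\sigma,\,0^k\mathbf 0}=(\mathbf b^k\mathbf t)_{\sigma\pi}.$$
Taking $\sigma=\mathbf 0$ and using Proposition 4 proves (1) for $m\ge n-1$.

Since $\mathbf b$ is unitriangular, $\mathbf b^k=\sum_j\binom kj(\mathbf b-I)^j$ is polynomial in $k\in\mathbb Z$. By Proposition 6, (1) then holds for all $m\ge0$. Finally, $\mathbf b\mathbf t=\mathbf t\mathbf c$ gives
$$A_\pi(m)=(\mathbf b^{\,m-n}\mathbf t\,\mathbf c)_{\mathbf 0\pi}=\sum_{\alpha\in\mathcal D_n} A_\alpha(m-1)\,\mathbf c_{\alpha\pi}.\qquad∎$$

## 6. Gyration and the proof of Theorem B

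Suppose the edges of a graph are partitioned into cycles of length 2, 3 or 4, called *cells*. Suppose each vertex lies in one cell (an *outer* vertex) or in two (an *inner* vertex). Consider edge sets $F$ with degree two at every inner vertex. *Gyration* replaces $F$ by its complement in every cell, except in 4-cycles where $F$ consists of two opposite edges.

**Lemma 7 (Wieland).** *Gyration is an involution on these edge sets. It changes the degree $d$ of each outer vertex to $2-d$, and it preserves the pairing of the vertices of degree one by paths.*

*Proof.* Within each cell the operation is an involution and changes every degree $d$ to $2-d$. This gives the assertions on degrees.

A path can end or change cell only at a vertex that has degree one within a cell. Each cell has the same such vertices before and after, and joins them in the same pairs. Indeed, if there are two, they are joined first by an arc and then by the complementary arc. If there are four, the cell is unchanged. ∎

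**Why $A_\pi(m)$ is well defined.** Colour the unit squares of the plane like a chessboard. The black squares along the boundary of the $N\times N$ grid group its external edges into consecutive pairs, each containing one leg. Join the free ends of each pair at a new vertex. The black squares are now cells, and the new vertices are the outer ones.

Gyration moves each leg to the other edge of its pair. So it rotates all legs by one step in the same direction and preserves their pairing. White squares give the other direction. Hence the count does not depend on which external edge is the first leg.

**Proof of Theorem B.** Take the trapezoid
$$Z=\{(x,y):0\le y\le x\le2L-1-y\}.$$
For $1\le i\le L$, add a vertex $P_i$ joined to $(2i-2,0)$ and $(2i-1,0)$. As cells take the resulting $L$ triangles and the unit squares of $Z$ whose upper left corner is even. They partition the edges. The outer vertices are the $P_i$ and the ends of the rows,
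$$\ell_i=(i-1,i-1),\qquad r_i=(L-1+i,L-i).$$

By (3), the left sum in Theorem B counts configurations of the extended triangle. Translate it by $(1,0)$ so that it lies in $Z$. Regard its bottom legs as edges to the $P_i$, and erase its side legs. By reflection, the right sum counts configurations of $T_L$ extended on the right, which already lies in $Z$. Treat its legs in the same way.

Both sums now count edge sets with degree two at all inner vertices, subject to the following conditions.

| | degree of $\ell_i$ | degree of $r_i$ | the one edge at $P_i$ |
|---|---|---|---|
| left sum | $u_i$ | $1+v_i$ | to $(2i-1,0)$ |
| right sum | $2-u_i$ | $1-v_i$ | to $(2i-2,0)$ |

In both rows the same vertices have degree one, and they must be paired by the same pattern $0^qw1^p$. By Lemma 7, gyration exchanges the two rows, so the sums are equal.

The last assertion of the theorem follows from Lemma 5(a) and reflection. ∎
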